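\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\uu}{\mathcal U}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem{defn}{Definition}
\title{Local version of the Erd\H os Matching Conjecture via bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place a family of $k$-subsets of $[n]$ at each vertex of a graph $\Gamma$. We ask when one can pick a set from each family so that adjacent vertices get disjoint sets. For $\Gamma=K_{s+1}$ this is the rainbow Erd\H os Matching Conjecture. We show that the bound in that conjecture depends on the maximum degree rather than on the number of families. For large $s$ and all $n\ge (s+1)k$, it works for every graph of maximum degree $(1-o(1))s$. For all $s$ and $n\ge 1000sk$ we obtain an exact result for maximum degree $s$, in which the only extremal connected graphs are cliques and odd cycles. We derive the latter from a general transference principle, from list colorings to families of sets.
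\end{abstract}

\maketitle

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$ and denote by $\binom Xk$ the collection of $k$-subsets of $X$. The \emph{matching number} $\nu(\ff)$ of a family $\ff$ is the maximum number of pairwise disjoint members of $\ff$. The two basic families with matching number $s$ are
$$\aaa:=\Big\{F\in\binom{[n]}k: F\cap[s]\ne\emptyset\Big\},\qquad \bb:=\binom{[(s+1)k-1]}k.$$
Put $a(n,k,s):=|\aaa|$ and $m(n,k,s):=\max\{|\aaa|,|\bb|\}$.

\begin{conj}[Erd\H os Matching Conjecture \cite{E}]\label{emc}
Let $n\ge(s+1)k$. Every $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ has at most $m(n,k,s)$ members.
\end{conj}

Frankl \cite{F} proved this for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK} for $n\ge\frac53sk$ and large $s$. In 2026, Chi, Sun and Wang \cite{CSW} settled the case $s\ge s_0(k)$. Wen and Lv \cite{WL} made $s_0$ an absolute constant, and Iarovikova et al.\ proved the following.

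\begin{thmA}[\cite{I}]
There is an absolute constant $n_0$ such that Conjecture~\ref{emc} holds whenever $n\ge n_0$.
\end{thmA}

Aharoni and Howard \cite{AH} and Huang, Loh and Sudakov \cite{HLS} proposed a rainbow version.

\begin{conj}\label{remc}
Let $n\ge(s+1)k$. If $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ each have more than $m(n,k,s)$ members, then there are pairwise disjoint sets $F_i\in\ff_i$, $i\in[s+1]$.
\end{conj}

It was proved for $n>3k^2(s+1)$ in \cite{HLS}, for $n\ge Csk$ with an unspecified $C$ by Keevash, Lifshitz, Long and Minzer \cite{KLLM}, and for $n>3e(s+1)k$ and $s>10^7$ by Kupavskii \cite{K}. Very recently, Ling \cite{L} proved it for all but finitely many triples $(n,k,s)$.

In Conjecture~\ref{remc} each chosen set has to avoid $s$ others. The aim of this paper is to show that this local constraint is all that matters, however many families there are. All graphs below are finite.

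\begin{defn}
Let $\Gamma$ be a graph with a family $\ff_v$ at each vertex $v$. A \emph{$\Gamma$-matching} is a choice of sets $F_v\in\ff_v$ such that $F_u\cap F_v=\emptyset$ for every edge $uv$.
\end{defn}

For $\Gamma=K_{s+1}$ this is a rainbow matching, and for $k=1$ it is a proper coloring from lists. Our first result covers the whole range of $n$ and $k$, including the part where $\bb$ is larger than $\aaa$.

\begin{thm}\label{thm1}
For every $\eps>0$ there is $s_0$ such that the following holds for all $s\ge s_0$, $k\ge1$ and $n\ge(s+1)k$. If $\Gamma$ has maximum degree at most $(1-\eps)s$, and $\ff_v\subset\binom{[n]}k$ satisfies $|\ff_v|\ge m(n,k,s)$ for every $v$, then there is a $\Gamma$-matching.
\end{thm}

The graph $K_{s+1}$ shows that we cannot take $\eps=0$. In the linear range we have an exact result for all $s$, which extends Brooks' theorem.

\begin{thm}\label{thm2}
Let $s,k\ge1$ and $n\ge1000sk$. Let $\Gamma$ be connected, with maximum degree at most $s$, and let $\ff_v\subset\binom{[n]}k$ satisfy $|\ff_v|\ge a(n,k,s)$ for every $v$. Then there is a $\Gamma$-matching, unless both of the following hold:
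\begin{itemize}
\item $\Gamma=K_{s+1}$, or $s=2$ and $\Gamma$ is an odd cycle;
\item there is an $s$-set $H$ such that every $\ff_v$ consists of all $k$-sets meeting $H$.
\end{itemize}
\end{thm}

More generally, every theorem on choosability has a counterpart for families. Recall that $\Gamma$ is \emph{$f$-choosable} if it has a proper coloring from any lists $L_v$ with $|L_v|\ge f(v)$. Let $d(v)$ denote the degree of $v$.

\begin{thm}\label{thm3}
Let $b,s,k$ be positive integers and $n\ge1000bsk$. Suppose that $\Gamma$ is $f$-choosable, and that $d(v),f(v)\le s$ and $d(v)<f(v)+b$ for every $v$. If $\ff_v\subset\binom{[n]}k$ and $|\ff_v|\ge a(n,k,f(v))$ for every $v$, then there is a $\Gamma$-matching.
\end{thm}

The bound on $n$ is best possible up to the constant both for $b=1$ and for $b=s-1$; see Section~\ref{sec5}.

\smallskip\noindent{\bf Remark.} We do not settle the finitely many remaining cases of Conjectures~\ref{emc} and~\ref{remc}. For cliques, Theorem~\ref{thm1} follows from \cite{L}, and Theorem~\ref{thm2} is the result of \cite{KLLM} with an explicit constant. What is new is that $\Gamma$ is arbitrary and that no hypothesis involves its order. Theorem~\ref{thm1} relies on Theorem~A, for large $s$ only. Theorems~\ref{thm2} and~\ref{thm3} use no earlier result on matchings.

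\section{Sketch of the proofs}
Two standard tools fail for general $\Gamma$. The first is shifting. For $k=1$ it makes lists of equal size identical, so it can create a $\Gamma$-matching: $K_{3,3}$ is $2$-colorable but not $2$-choosable. The second is averaging over one random matching, as in \cite{K}. With unboundedly many families, each matching may be useless for one of them.

Our main tool is an auction, in which the elements of $[n]$ are sold one at a time and each vertex competes only with its neighbors. It is a version of the poorman bidding game of Lazarus, Loeb, Propp, Stromquist and Ullman \cite{LLPSU}. Bidding games were applied to fair allocation by Babaioff, Ezra and Feige \cite{BEF}. We choose the budgets by a spectral argument, which resembles Wilf's bound \cite{W} on the chromatic number.

For the exact results, each vertex $v$ gets a list consisting of the elements with a large link in $\ff_v$. If the list is short, then the rest of $\ff_v$ grows quickly when we pass to supersets. We take an optimal partial coloring from the lists. An exchange argument limits the competition that the uncolored vertices face, and the auction then serves all vertices at once.

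For Theorem~\ref{thm1} we use the semi-random method with equalizing coin flips, as in Kahn's work on list colorings \cite{Ka}. In each round a small fraction of the vertices sample sets from fractional matchings supplied by Theorem~A. Deleting these sets hardly changes the densities of the neighboring families. This plays the role of the concentration inequality in \cite{FK,K}. When $k$ is large, however, the sampled sets typically intersect. Thus a vertex keeps only most of its set, and buys a replacement for the rest in a final auction.

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}
A \emph{$t$-random} subset of $X$ contains each element independently with probability $t$. We denote its law by $\mu_t$ and put $\omega(t):=t/(1-t)$. An \emph{up-set} is a family closed under taking supersets, and $\ff^\uparrow$ is the up-set generated by $\ff$. For an up-set $\G\subset2^{[n]}$ define the up-sets
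$$\G(x):=\{S\subset[n]:S\cup\{x\}\in\G\},\qquad \G-X:=\{S\subset[n]:S\setminus X\in\G\}.$$
Every member of $\G\setminus(\G-X)$ meets $X$, so
\begin{equation}\label{del}
\mu_q(\G-X)\ge\mu_q(\G)-q\sum_{x\in X}\mu_q(\G(x)).
\end{equation}
The \emph{density} of a $k$-uniform family $\ff$ in $X$ is $|\ff\cap\binom Xk|/\binom{|X|}k$. A binomial variable with integer mean $k$ has median $k$. Hence, if $\ff$ has density $\alpha$ in $X$ and $S$ is a $(k/|X|)$-random subset of $X$, then
\begin{equation}\label{half}
\Pr[S\in\ff^\uparrow]\ge\alpha/2.
\end{equation}

\subsection{The auction}
To \emph{charge} an edge means to choose some $\rho>0$ and assign $\rho$ to one of its ends and $1/\rho$ to the other. Unless we say otherwise, we take $\rho=1$.

\begin{lem}\label{auction}
For each vertex $v$ of $\Gamma$, let $\G_v\subset2^{[n]}$ be an up-set and $0<q_v<1$. Call $\sigma_v:=\mu_{q_v}(\G_v)/\omega(q_v)$ the \emph{strength} of $v$. If the edges can be charged so that each vertex has total charge less than its strength, then the families $\G_v$ have a $\Gamma$-matching.
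\end{lem}

\begin{proof}
Since $2y_uy_v\le\rho y_u^2+y_v^2/\rho$, the form $Q(y)=\sum_v\sigma_vy_v^2-2\sum_{uv\in E(\Gamma)}y_uy_v$ is positive definite. Let $y$ be the unique minimizer of $Q(y)-2\sum_vy_v$. Taking absolute values of the coordinates does not increase this function, so $y\ge0$. Differentiating gives $\sigma_vy_v=1+\sum_{u\sim v}y_u$. We give $v$ the budget $y_v$.

We process the elements of $[n]$ in order. Let $\alpha_v$ be the probability that the elements won so far by $v$, together with a $q_v$-random set of unprocessed elements, form a member of $\G_v$. We keep the budgets positive and maintain
\begin{equation}\label{inv}
\alpha_vy_v>\omega(q_v)\sum_{u\sim v}y_u\qquad\text{for all }v.
\end{equation}
This holds at the start, and it implies that $\alpha_v>0$.

Let $\alpha_v^1$ and $\alpha_v^0$ be the new values of $\alpha_v$ if $v$ wins or loses the next element. Then $\alpha_v^1\ge\alpha_v$ and $\alpha_v^0=\alpha_v-\omega(q_v)(\alpha_v^1-\alpha_v)$. The vertex $v$ bids
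$$z_v:=y_v(1-\alpha_v/\alpha_v^1)\in[0,y_v).$$
Go through the vertices in order of nonincreasing bids, and declare a vertex a winner if none of its neighbors has been declared one. Every winner receives the element and pays its bid.

For a winner, the left side of \eqref{inv} becomes $\alpha_v^1(y_v-z_v)=\alpha_vy_v$, and the right side does not increase. For a loser, the left side decreases by
$$\omega(q_v)(\alpha_v^1-\alpha_v)y_v=\omega(q_v)\alpha_v^1z_v\le\omega(q_v)z_v.$$
The right side decreases by at least $\omega(q_v)z_v$, because some neighbor paid at least $z_v$. So \eqref{inv} is preserved.

At the end $\alpha_v\in\{0,1\}$, and thus $v$ has won a member of $\G_v$. Adjacent vertices never win the same element.
\end{proof}

\subsection{Families with no large link}
The next lemma is a simple sharp threshold statement, in the spirit of those used in \cite{KLLM}. Part (i) is the Moore--Shannon inequality \cite{MS}.

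\begin{lem}\label{boost}
Let $\G\ne2^{[n]}$ be an up-set and $0<p\le q<1$.
\begin{itemize}
\item[(i)] We have $\omega(\mu_q(\G))/\omega(q)\ge\omega(\mu_p(\G))/\omega(p)$.
\item[(ii)] If $\mu_q(\G(x))\le\frac12$ for all $x$, then $\mu_q(\G)\ge\frac18(q/p)^2\mu_p(\G)$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that $\G\ne\emptyset$. Put $\mu=\mu_t(\G)$ and $I_x=\mu_t(\G(x))-\mu_t(\G-\{x\})$, so that $d\mu/dt=\sum_xI_x$. Let $W_j$ be the weight of the indicator of $\G$ on level $j$ of the $t$-biased Fourier expansion. We use the standard identities \cite[Chapter 8]{OD}
$$\sum_{j\ge1}W_j=\mu(1-\mu),\qquad\sum_jjW_j=t(1-t)\sum_xI_x,\qquad W_1=t(1-t)\sum_xI_x^2.$$
They give
$$\frac{d\log\omega(\mu)}{d\log\omega(t)}=\frac{\sum_jjW_j}{\sum_{j\ge1}W_j}\ge1,$$
which proves (i).

For (ii), let $t\le q$ and $\zeta=\omega(t)/\omega(q)$. Applying (i) to $\G(x)$, we get $I_x\le\zeta$. Therefore
$$2\sum_{j\ge1}W_j\le W_1+\sum_jjW_j\le(1+\zeta)\sum_jjW_j,$$
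and the derivative above is at least $2/(1+\zeta)$. Integrating from $\zeta_0=\omega(p)/\omega(q)\le p/q$ to $1$ yields
$$\frac{\omega(\mu_q(\G))}{\omega(\mu_p(\G))}\ge\Big(\frac{1+\zeta_0}{2\zeta_0}\Big)^2\ge\frac{q^2}{4p^2}.$$
Finally, $\mu_q(\G)\le\frac12$, and so $\omega(\mu_q(\G))\le2\mu_q(\G)$.
\end{proof}

For the rest of this section, $n\ge1000bsk$. We put $p=k/n$ and $q=1/(8s)$, so that $q/p\ge125b$ and $1-q\ge\frac78$. We always apply Lemma~\ref{auction} with $q_v=q$. Define the lists
$$L_v:=\big\{x\in[n]:\mu_q(\ff_v^\uparrow(x))\ge\tfrac12\big\}.$$
By \eqref{del}, if $x\in L_v$ and $|X|\le s$, then
\begin{equation}\label{strong}
\mu_q(\ff_v^\uparrow(x)-X)\ge\tfrac38>2s\,\omega(q).
\end{equation}

\begin{lem}\label{light}
If $|L_v|\le s$ and at least $\beta\binom{n-s}{k-1}$ members of $\ff_v$ avoid $L_v$, then $\mu_q(\ff_v^\uparrow-L_v)\ge7.5\,b\beta q$.
\end{lem}

\begin{proof}
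Put $\hh=\ff_v^\uparrow-L_v$. Since $\binom{n-s}{k-1}\ge(1-sk/n)\binom{n-1}{k-1}\ge0.99p\binom nk$, inequality \eqref{half} gives $\mu_p(\hh)\ge0.49\beta p$. For $x\notin L_v$ we have $\mu_q(\hh)\le\mu_q(\hh(x))<\frac12$, and for $x\in L_v$ we have $\hh(x)=\hh$. So Lemma~\ref{boost}(ii) applies, and $\mu_q(\hh)\ge0.06\beta q^2/p\ge7.5\,b\beta q$.
\end{proof}

\subsection{An optimal partial coloring}
Theorem~\ref{thm3} is an immediate consequence of the following proposition.

\begin{prop}\label{core}
Assume the hypotheses of Theorem~\ref{thm3}, except for choosability. Put $Z:=\{v:|L_v|\ge f(v)\}$. If $\Gamma[Z]$ has a proper coloring from the lists $L_v$, then there is a $\Gamma$-matching.
\end{prop}

\begin{proof}
Put $J(v):=b+\max\{0,f(v)-|L_v|\}$. Then $Z=\{v:J(v)=b\}$ and
\begin{equation}\label{def}
d(v)-|L_v|\le J(v)-1.
\end{equation}
Consider the proper partial colorings from the lists in which all of $Z$ is colored. Choose one whose set $U$ of uncolored vertices is smallest and, subject to this, maximizes $\sum_{u\in U}J(u)$.

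Let $u\in U$. Every color of $L_u$ appears on a neighbor of $u$. Call a neighbor \emph{essential} for $u$ if its color lies in $L_u$ and appears on no other neighbor of $u$. If there are $e$ essential neighbors, then $d(u)\ge e+2(|L_u|-e)$. By \eqref{def}, at most $2(J(u)-1)$ neighbors of $u$ are not essential.

We claim that if $w$ is essential for $u$, then
\begin{equation}\label{exch}
w\text{ has at most }J(w)\text{ neighbors in }U,\qquad\text{and}\qquad J(w)\le J(u).
\end{equation}
Indeed, uncolor $w$ and give its color to $u$. The coloring stays proper. By the minimality of $|U|$, every color of $L_w$ now appears on a neighbor of $w$. By \eqref{def}, $w$ now has at most $J(w)-1$ uncolored neighbors, which proves the first statement. If $J(w)>J(u)$, then $w\notin Z$, and the new coloring contradicts our choice.

Whenever $w$ is essential for $u\in U$, charge $J(u)/s$ to $u$ and $s/J(u)$ to $w$. By \eqref{exch}, a colored vertex receives at most $s$ from such edges, and so at most $2s$ in total. A vertex $u\in U$ has $J(u)\ge2$, and its total charge is at most
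$$J(u)+2(J(u)-1)\le4(J(u)-1).$$

Let $X_v$ be the set of colors on the neighbors of $v$. For a vertex $w$ of color $c_w$, put $\G_w=\ff_w^\uparrow(c_w)-X_w$. Its strength exceeds $2s$ by \eqref{strong}.

For $u\in U$, put $\G_u=\ff_u^\uparrow-X_u$ and $\beta=f(u)-|L_u|\ge1$. The number of members of $\ff_u$ avoiding $L_u$ is at least
$$a(n,k,f(u))-a(n,k,|L_u|)\ge\beta\binom{n-s}{k-1}.$$
Note that $b\beta\ge b+\beta-1=J(u)-1$. By \eqref{def}, $X_u$ consists of $L_u$ and at most $J(u)-1$ other elements, each of which costs at most $q/2$ in \eqref{del}. Together with Lemma~\ref{light}, this gives $\mu_q(\G_u)\ge7(J(u)-1)q$. So $u$ has strength at least $6(J(u)-1)$.

Lemma~\ref{auction} now provides a $\Gamma$-matching $S_v\in\G_v$. Replace $S_v$ by $S_v\setminus X_v$, and add $c_v$ if $v$ is colored. The resulting sets lie in $\ff_v^\uparrow$ and are disjoint along edges.
\end{proof}

\subsection{Cliques and odd cycles}
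We now prove Theorem~\ref{thm2}. Take $f\equiv s$ and $b=1$. We use the list version of Brooks' theorem \cite{V,ERT}: a connected graph of maximum degree at most $s$ is colorable from lists of size at least $s$, unless it is an $s$-regular clique or odd cycle and all lists equal one $s$-set.

If $Z\ne V(\Gamma)$, then no component of $\Gamma[Z]$ is $s$-regular. So, by Proposition~\ref{core}, we may assume that $\Gamma$ is one of the exceptional graphs and that all the $L_v$ equal one $s$-set $H$.

Choose $u$ so that $\ff_u$ has the most members avoiding $H$, and write their number as $\beta\binom{n-s}{k-1}$. If $\beta=0$, we are in the exceptional case of the theorem. Let $\beta>0$ and put $\hh=\ff_u^\uparrow-H$. By Lemma~\ref{light},
\begin{equation}\label{ustr}
\mu_q(\hh)/\omega(q)\ge6.5\beta.
\end{equation}
Color $\Gamma-u$ properly with colors $c_w\in H$.

Suppose first that $\beta\ge\frac16$. Take $\G_u=\hh$, and $\G_w=\ff_w^\uparrow(c_w)-H$ for $w\ne u$. On each edge $uw$, charge $1/s$ to $u$ and $s$ to $w$. By \eqref{strong} and \eqref{ustr}, Lemma~\ref{auction} applies, and we get a $\Gamma$-matching as before.

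Now suppose that $\beta<\frac16$. Let $\delta(w,c)$ be the proportion of $(k-1)$-sets $B\subset[n]\setminus H$ with $B\cup\{c\}\notin\ff_w$. The choice of $u$ and the bound on $|\ff_w|$ give $\sum_{c\in H}\delta(w,c)\le\beta$. Averaging over permutations of the colors, we may assume that $\sum_{w\sim u}\delta(w,c_w)\le\beta$.

Let $A$ be a $\frac12$-random subset of $[n]\setminus H$, and let $S$ be a $q$-random subset of $A':=[n]\setminus(H\cup A)$. We make three observations.
\begin{itemize}
\item By Lemma~\ref{boost}(i) and \eqref{ustr}, $\Pr[A\in\hh]\ge6.5\beta/(1+6.5\beta)>3\beta$.
\item Given its size, $S$ is a uniform subset of $[n]\setminus H$. So the event that $|S|\ge k-1$ and $S\notin\ff_w^\uparrow(c_w)$ has probability at most $\delta(w,c_w)$. By Markov's inequality, with probability at least $1-2\beta$ its conditional probability given $A$ is at most $\frac12$ for every $w\sim u$.
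\item By Hoeffding's inequality, $\Pr[|A'|<n/4]\le e^{-n/10}$. This is less than $\beta$, because $\beta\ge\binom nk^{-1}\ge e^{-n/100}$.
\end{itemize}
Thus we can fix $A\in\hh$ such that $|A'|\ge n/4$ and all these conditional probabilities are at most $\frac12$. Then $\E|S|\ge31k$, and Chebyshev's inequality gives $\Pr[|S|<k]\le\frac18$. It follows that $\G_w:=\ff_w^\uparrow(c_w)-(H\cup A)$ has $\mu_q(\G_w)\ge\frac38$ for every $w\sim u$.

For the other vertices $w\ne u$, take $\G_w=\ff_w^\uparrow(c_w)-H$. All strengths exceed $2s$, so Lemma~\ref{auction} applies to $\Gamma-u$. A member of $\ff_u$ inside $A$ completes the $\Gamma$-matching. This proves Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm1}}
Assume that $\eps\le\frac1{10}$ and that $s$ is large. The graph $\Gamma$ is $s$-choosable. By Theorem~\ref{thm3}, we may therefore assume that
$$z:=sk/n\in[10^{-3},1].$$
Asymptotic notation refers to $s\to\infty$. Implied constants may depend on parameters declared fixed, but never on $n$, $k$, $\Gamma$ or the families.

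\subsection{Deleting random sets}
Fix $K>0$ and $\gamma\in(0,\frac18]$, and let $\pi=\Theta(1/s)$. Call a random subset of $X$ \emph{smooth} if it contains each element with probability exactly $\pi$, and the density $h$ of its law with respect to $\mu_\pi$ satisfies $\|h\|_2\le K$. All norms are taken with respect to $\mu_\pi$. The trace of a smooth set on a subset of $X$ is again smooth.

In this subsection, $Y$ is a union of $D\le\gamma/\pi$ independent smooth subsets $E_1,\ldots,E_D$ of $X$. We compare it with the union $Y^*$ of $D$ independent $\pi$-random subsets. Put $\theta=(1-\pi)^D\ge\frac78$.

\begin{lem}\label{hybrid}
Let $t=O(1/s)$. Let $S$ be a $t$-random and $R$ an independent $\gamma$-random subset of $X$. For a function $\varphi$ with values in $[0,1]$, put
$$\Phi(Y):=\E_{S,R}\,\varphi\big(S,\,S\setminus(Y\cup R)\big).$$
Then $|\Phi(Y)-\E\Phi(Y^*)|\le s^{-1/10}$ with probability $1-O(s^{-9})$.
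\end{lem}

\begin{proof}
Let $\Phi_i$ be the expectation of $\Phi$ when $E_1,\ldots,E_i$ are fixed and the remaining sets are replaced by $\pi$-random ones. Then $\Phi_0=\E\Phi(Y^*)$ and $\Phi_D=\Phi(Y)$. Condition on $E_1,\ldots,E_{i-1}$ and write $\Phi_i-\Phi_{i-1}=g(E_i)$, where $g$ has mean zero under $\mu_\pi$.

The arguments of $\varphi$ are described by one label per element: outside $S$, in $S$ and deleted, or in $S$ and kept. Given $E_i$, the labels are independent, and the law of the label of $x$ depends only on whether $x\in E_i$. If $x$ lies in an earlier $E_j$, the law does not depend on $E_i$ at all. Otherwise it is $P_1=(1-t,t,0)$ for $x\in E_i$, and its average over a $\pi$-random $E_i$ is $P=(1-t,t\gamma',t(1-\gamma'))$ for some $\gamma'\ge\gamma$.

Let $\psi$ be a function of this label with mean $0$ and variance $1$ under $P$. By the Cauchy--Schwarz inequality,
$$(\E_{P_1}\psi)^2\le\sum\frac{(P_1-P)^2}{P}\le\frac t\gamma.$$
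So the conditional expectation of $\psi$ given a $\pi$-random $E_i$ has variance $\omega(\pi)(\E_{P_1}\psi)^2\le\rho^2$, where $\rho=O(1/s)$. Expanding $\varphi$ in a product orthonormal basis, we see that the part $g_j$ of $g$ of Fourier degree $j$ satisfies $\|g_j\|_2\le\rho^j$.

For $m>2$, the hypercontractive inequality \cite[Chapter 10]{OD} states that
$$\|g_j\|_m\le\big(\sqrt{m-1}\,\pi^{1/m-1/2}\big)^j\|g_j\|_2.$$
Summing over $j\ge1$ gives $\|g\|_m=O(s^{-1/2-1/m})$ for fixed $m$. Since $E_i$ has marginals $\pi$, we have $\E g_1(E_i)=0$. Using $\|h\|_2\le K$, we obtain
\begin{gather*}
|\E g(E_i)|\le K\|g-g_1\|_2=O(s^{-2}),\\
\E g(E_i)^2\le K\|g\|_4^2=O(s^{-3/2}),\qquad\E g(E_i)^{60}\le K\|g\|_{120}^{60}=O(s^{-30}).
\end{gather*}
As $D=O(s)$, the difference $\Phi_D-\Phi_0$ is $O(1/s)$ plus a sum of martingale differences $\xi_i$. The Burkholder--Rosenthal inequality \cite{B} gives
$$\E\Big(\sum_i\xi_i\Big)^{60}=O\Big(\E\Big(\sum_i\E[\xi_i^2\mid E_1,\ldots,E_{i-1}]\Big)^{30}+\sum_i\E\xi_i^{60}\Big)=O(s^{-15}).$$
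Markov's inequality finishes the proof.
\end{proof}

\begin{cor}\label{track}
Fix $\eta>0$ and a positive integer $M$. Let $t=O(1/s)$ and let $\uu\subset2^X$ be an up-set. Each of the following holds with probability $1-O(s^{-9})$ over the choice of $Y$.
\begin{itemize}
\item[(a)] A $(t/\theta)$-random subset of $X\setminus Y$ lies in $\uu$ with probability at least $\mu_t(\uu)-\eta$.
\item[(b)] Suppose that $k/|X|=O(1/s)$ and that a given $k$-uniform family $\ff$ has density $\alpha$ in $X$. Then $|X\setminus Y|\ge(\theta-\eta)|X|$, and $\ff$ has density at least $\alpha-\eta$ in $X\setminus Y$.
\item[(c)] Let $S$ be a $t$-random and $B$ an independent $(4M\gamma t)$-random subset of $X$. Then
$$\Pr_{S,B}\big[S\in\uu,\ (S\cup B)\setminus Y\notin\uu\big]\le1/M.$$
\end{itemize}
\end{cor}

\begin{proof}
(a) Apply Lemma~\ref{hybrid} with $t/(\theta(1-\gamma))$ in place of $t$. Then $S\setminus(Y\cup R)$ is a $(t/\theta)$-random subset of $X\setminus Y$, while $S\setminus(Y^*\cup R)$ is a $t$-random subset of $X$. So any given $[0,1]$-valued function has the same expectation on these two sets, up to $s^{-1/10}$.

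(b) Use the last statement twice. First take $t=1/|X|$ and the indicator of the empty set. This gives $(1-1/(\theta|X|))^{|X\setminus Y|}=1/e+o(1)$, and hence $|X\setminus Y|=(\theta+o(1))|X|$.

Next take $t=Ck/|X|$ with a large constant $C=C(\eta)$. As the function, take the density of $\ff$ in the random set, interpreted as $0$ for sets of size less than $k$. Its expectation on a $t$-random subset of $X$ is at least $\alpha-\eta/2$. Its expectation on a $(t/\theta)$-random subset of $X\setminus Y$ is at most the density of $\ff$ in $X\setminus Y$.

(c) Replacing $Y$ by $Y\cup R$ only enlarges the event. Lemma~\ref{hybrid} applies to the enlarged event, with $S\cup B$ as the random set. So it suffices to prove the bound $1/(M+1)$ with $Y$ replaced by $Y'=Y^*\cup R$, which is $\gamma'$-random for some $\gamma'\le2\gamma$.

Put $S'=S\setminus Y'$ and $B_0=S\cap Y'$. An element lies in $B_0$ with probability $t\gamma'$, and in $B\setminus(S\cup Y')$ with probability at least $Mt\gamma'$. Working independently for each element, we can select disjoint sets $B_1,\ldots,B_M\subset B\setminus(S\cup Y')$ such that $B_0,\ldots,B_M$ are exchangeable given $S'$. On our event, $i=0$ is the only index with $S'\cup B_i\in\uu$. By symmetry, this has probability at most $1/(M+1)$.
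\end{proof}

\subsection{Sampling from a dense family}
For $y\in[0,1]$ put $\Psi(y):=\max\{1-(1-y/k)^k,\ y^k\}$. Writing ratios of binomial coefficients as products of $k$ factors, we get
\begin{equation}\label{psi}
\frac{m(n,k,s)}{\binom nk}\ge\Psi(z),\qquad\frac{m(N,k,r-1)}{\binom Nk}\le\Psi\Big(\frac{rk}{N-k}\Big)\quad\text{if }rk\le N-k.
\end{equation}
The first term in $\Psi$ has derivative at least $1/e$, so $\Psi(z)\ge z/e$. Put $z'=(1-\eps/10)z$ and $c:=\eps/10^5$. Since also $(z')^k\le(1-\eps/10)\Psi(z)$, we have
\begin{equation}\label{gap}
\Psi(z')\le\Psi(z)-\frac{\eps z}{10e}\le\Psi(z)-2c.
\end{equation}

\begin{lem}\label{sample}
There is $K=K(\eps)$ such that the following holds for large $s$. Let
$$\frac\eps2\le\lambda\le1,\qquad\frac{1+\eps/2}{\lambda s}\le\pi\le\frac3{\eps s}.$$
Suppose that $X\subset[n]$, $|X|\ge(\lambda-\eps c)n$, and that $\ff\subset\binom{[n]}k$ has density at least $\Psi(z)-c$ in $X$. Then there are a number $t\le\pi$ and a random pair $S\subset E\subset[n]$ such that
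\begin{itemize}
\item $S\in\ff^\uparrow$ always;
\item the law of $S$ is at most $K$ times the law of a $t$-random subset of $X$;
\item $E$ is a smooth subset of $[n]$.
\end{itemize}
\end{lem}

\begin{proof}
Put $N=|X|$ and $r=\lfloor(1-\eps/8)\lambda s\rfloor$. Then $rk/(N-k)\le z'$. Remove matchings of size $r$ from $\ff\cap\binom Xk$ for as long as possible. By Theorem~A, \eqref{psi} and \eqref{gap}, the removed sets form a family of density at least $c$ in $X$. Let $A$ be a uniformly random removed set. It contains each element with probability at most $1/r$.

Let $S=A\cup R_0$, where $R_0$ is an independent $\frac\eps{4s}$-random subset of $X$. Put $p=k/N$, $t=1-(1-p)(1-\frac\eps{4s})$ and $t_x=\Pr[x\in S]$. Both $t$ and $t_x$ are at most $\frac1r+\frac\eps{4s}\le\pi$.

Let $A_0$ be a $p$-random subset of $X$, so that $S_0=A_0\cup R_0$ is $t$-random. The law of $S$ is at most $1/c$ times the law of $S_0$ conditioned on $|A_0|=k$. The density of this conditional law with respect to $\mu_t$ is
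$$\Pr\big[|A_0|=k\mid S_0\big]\big/\Pr\big[|A_0|=k\big].$$
The denominator is $\Omega(k^{-1/2})$. Given $S_0$, the variable $|A_0|$ is binomial with parameters $|S_0|$ and $p/t$. Since $p\ge10^{-3}/s$, the ratio $p/t$ is bounded away from $0$ and $1$ in terms of $\eps$. So the numerator is $O(k^{-1/2})$ if $|S_0|\ge k$, and zero otherwise. Thus the law of $S$ is at most $K_0\mu_t$ for some $K_0=K_0(\eps)$. Bessel's inequality then gives $\sum_{x\in X}(t_x-t)^2\le K_0t$.

Obtain $E$ by adding to $S$ each $x\in[n]$ independently with probability $(\pi-t_x)/(1-t_x)$. All marginals of $E$ equal $\pi$. The same operation applied to $S_0$ gives a product measure whose marginals are within $|t_x-t|$ of $\pi$ on $X$ and equal $\pi$ elsewhere. The squared $2$-norm of its density with respect to $\mu_\pi$ is at most
$$\prod_{x\in X}\Big(1+\frac{(t_x-t)^2}{\pi(1-\pi)}\Big)\le e^{2K_0}.$$
The law of $E$ is at most $K_0$ times this measure, so we may take $K=K_0e^{K_0}$.
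\end{proof}

\subsection{The body of the proof}
Take $K$ from Lemma~\ref{sample}. Fix, in this order, an integer $M$ with $\delta:=4K/M<c$, an integer $T>400M/(c\eps^3)$, and $\eta:=\eps c/T$. Put
$$\gamma=\frac2{\eps T},\qquad\tau=\frac{24M\gamma}{\eps s},\qquad D=\Big\lceil\frac{(1-\eps)s}T+s^{2/3}\Big\rceil,\qquad\lambda_i=1-\Big(1-\frac\eps2\Big)\frac iT.$$
By the Chernoff bound and the Lov\'asz Local Lemma \cite{AS}, there is a partition $V(\Gamma)=V_0\cup\dots\cup V_{T-1}$ in which every vertex has at most $D$ neighbors in each part.

The vertices of $V_i$ are \emph{active} in round $i$. Each vertex $v$ has a set $X_v$ of available elements, initially $[n]$, and a set $P_v$ of kept elements, which is empty until $v$ is active. Some vertices are declared \emph{served} in their round. We maintain the following properties after $i$ rounds.
\begin{itemize}
\item[(P1)] $P_u\cap(P_v\cup X_v)=\emptyset$ whenever $u\sim v$.
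\item[(P2)] $|X_v|\ge(\lambda_i-i\eta)n$, and $\ff_v$ has density at least $\Psi(z)-i\eta$ in $X_v$.
\item[(P3)] If $v$ is served and $B$ is a $(\tau/\lambda_i)$-random subset of $X_v$, then $\Pr[P_v\cup B\in\ff_v^\uparrow]\ge\frac12-i\eta$.
\item[(P4)] Every vertex has at most $i\delta D$ unserved neighbors in $V_0\cup\dots\cup V_{i-1}$.
\end{itemize}
For $i=0$ they hold by \eqref{psi}. Assume that they hold for some $i<T$.

Define $\pi$ by $(1-\pi)^D=\lambda_{i+1}/\lambda_i$. Then
$$\frac{1-\eps/2}{T\lambda_i}\le D\pi\le\log\frac{\lambda_i}{\lambda_{i+1}}\le\gamma.$$
Since $TD=(1-\eps+o(1))s$, the hypotheses of Lemma~\ref{sample} hold with $\lambda=\lambda_i$. For each active $u$, independently, take the pair $S_u\subset E_u$ and the number $t_u$ that the lemma gives for $\ff_u$ and $X_u$.

For every vertex $v$, let $Y_v$ be the union of exactly $D$ sets: the $E_u$ of its active neighbors, and as many new independent $\pi$-random sets as needed. The new available set of $v$ will be $X_v\setminus Y_v$.

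Order the active vertices linearly. For an active $u$, let $Y_u^-$ be the union of the $E_w$ over its earlier active neighbors, and put $P_u=S_u\setminus Y_u^-$. Declare $u$ served if a $(4M\gamma t_u)$-random subset $B$ of $X_u\setminus Y_u^-$ satisfies $\Pr[P_u\cup B\in\ff_u^\uparrow]\ge\frac12$.

Property (P1) is always preserved. Indeed, a new set $P_u$ lies in $X_u$ and in $Y_v$ for each $v\sim u$, and the later of two adjacent active vertices gives up all common elements. We now fix $v$ and check the other properties at $v$.

By Corollary~\ref{track}(b), (P2) fails with probability $O(s^{-9})$. By part (a), the same is true of (P3) if $v$ was served earlier. If $v$ is served in this round, condition on $S_v$ and $Y_v^-$, and apply part (a) to $X_v\setminus Y_v^-$ and the remaining sets that make up $Y_v$. Since $4M\gamma t_v\le\tau/2$, monotonicity again gives (P3) with probability $1-O(s^{-9})$.

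For (P4), expose the pairs $(S_u,E_u)$ in order. Call an active $u$ \emph{typical} if $Y_u^-$ satisfies Corollary~\ref{track}(c) with $X=X_u$, $t=t_u$ and $\uu=\ff_u^\uparrow\cap2^{X_u}$. This is determined before $S_u$ is exposed. All active neighbors of $v$ are typical with probability $1-O(s^{-8})$.

Recall that $S_u\in\ff_u^\uparrow$ and that its law is at most $K\mu_{t_u}$. So, given a past in which $u$ is typical, $\Pr_{S_u,B}[P_u\cup B\notin\ff_u^\uparrow]\le K/M$. By Markov's inequality, $u$ stays unserved with probability at most $2K/M=\delta/2$. The number of typical unserved active neighbors of $v$ is therefore dominated by $\mathrm{Bin}(D,\delta/2)$, and it exceeds $\delta D$ with probability $e^{-\Omega(s)}$.

In total, some property fails at $v$ with probability $O(s^{-8})$. This event depends only on random choices made at vertices within distance $2$ of $v$. It is thus mutually independent of all but $O(s^4)$ of the other such events. By the Local Lemma, some outcome preserves all four properties at every vertex.

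\subsection{Concluding the proof: the final auction}
After $T$ rounds we have $\lambda_T=\eps/2$. Put
$$\G_v:=\{B\subset[n]:P_v\cup(B\cap X_v)\in\ff_v^\uparrow\}.$$
For a served $v$, take $q_v=2\tau/\eps=96M/(\eps^3Ts)$. By (P3), $\mu_{q_v}(\G_v)\ge\frac13$, so the strength of $v$ is at least $\eps^3Ts/(400M)>s/c$.

For an unserved $v$, take $q_v=k/|X_v|\le3/(\eps s)$. By (P2) and \eqref{half}, $\mu_{q_v}(\G_v)\ge\frac12(z/e-c)>10^{-4}$, so the strength of $v$ exceeds $2cs$.

On each edge with exactly one served end, charge $1/c$ to that end and $c$ to the other. A served vertex has total charge at most $s/c$. By (P4), an unserved vertex has total charge at most $cs+\delta TD<2cs$. So Lemma~\ref{auction} gives a $\Gamma$-matching $B_v\in\G_v$. By (P1), the sets $P_v\cup(B_v\cap X_v)$ are disjoint along edges, and each contains a member of its family. This proves Theorem~\ref{thm1}.

\section{Concluding remarks}\label{sec5}
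Choosability is necessary in Theorem~\ref{thm3}, in the following sense. If $\Gamma$ is not colorable from some lists $L_v\subset[n]$ of sizes $f(v)$, then the families of all $k$-sets meeting $L_v$ have no $\Gamma$-matching.

The factor $b$ cannot be removed either. Let $s,k\ge2$ and $\Gamma=K_s$, with $f(u)=1$ at one vertex and $f=s$ elsewhere. This graph is $f$-choosable, and $b=s-1$. Give $u$ the $k$-sets with at least two elements in $[s]$, and give $\aaa$ to the other vertices. There is no $\Gamma$-matching. However, for $2sk\le n\le s^2k/16$,
$$|\ff_u|\ge\binom s2\binom{n-s}{k-2}\ge\frac12\binom s2\frac{k-1}n\binom{n-1}{k-1}\ge a(n,k,1).$$

As an example of Theorem~\ref{thm3}, combine it with Galvin's solution \cite{G} of the Dinitz problem. Let $n\ge2000s^2k$, and put a family of at least $a(n,k,s)$ members of $\binom{[n]}k$ in each cell of an $s\times s$ array. Then one can pick a set in each cell so that every row and every column is a matching.

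Finally, Theorems~\ref{thm1} and~\ref{thm2} suggest the following strengthening of Conjecture~\ref{remc}.

\begin{conj}
Let $n\ge(s+1)k$ and let $\Gamma$ have maximum degree at most $s$. If $\ff_v\subset\binom{[n]}k$ and $|\ff_v|>m(n,k,s)$ for every $v$, then there is a $\Gamma$-matching.
\end{conj}

\end{document}
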